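\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newtheorem*{Montel}{Montel's Theorem}
\newtheorem*{Hurwitz}{Hurwitz's Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}

\begin{document}

\title{Fatou components and postsingular points via Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bara\'nski, Fagella, Jarque and Karpi\'nska proved that if the complement of a Baker domain $U$ of a meromorphic map has an unbounded component, then there are postsingular points $p_n \to \infty$ with $|p_{n+1}/p_n| \to 1$ and $\dist(p_n,U) = o(|p_n|)$. We give a short proof based on the theorems of Montel and Hurwitz, with no distortion estimates and no hyperbolic geometry. The same argument yields their results on wandering domains.
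\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Throughout the paper,
\[
f : \C \to \clC
\]
is a transcendental meromorphic map, possibly entire. Its \emph{Fatou set} $F(f)$ is the largest open subset of $\C$ on which all the iterates $f^n$ are defined and form a normal family, and its \emph{Julia set} is $J(f) = \clC \setminus F(f)$. A component $U$ of $F(f)$ of period $q \ge 1$ on which $f^{qn} \to \infty$ is a \emph{Baker domain}. A component which is not eventually periodic is a \emph{wandering domain}. See \cite{Ber93} for background.

Let $S(f)$ be the set of finite critical and asymptotic values of $f$. The \emph{postsingular set} $P(f)$ consists of all finite points of the form $f^n(s)$, where $n \ge 0$ and $s \in \overline{S(f)}$. We do not take the closure of $P(f)$.

In contrast to attracting and parabolic basins, Baker domains can be disjoint from $P(f)$. Bergweiler \cite[Theorem~3]{Ber95} showed that they still cannot be far from it: he obtained the conclusion of Theorem~A below for invariant Baker domains of entire maps with $U \cap S(f) = \emptyset$. Mihaljevi\'c-Brandt and Rempe-Gillen \cite[Theorem~1.5]{MR13} treated all Baker domains of meromorphic maps, with the weaker conclusion that the ratios $|p_{n+1}/p_n|$ are bounded, and asked whether these ratios can be made to tend to $1$. The main theorem of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK20} gives the following answer.

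\begin{ThmA}[\cite{BFJK20}]
Suppose that $U$ is a Baker domain of $f$ of period $q \ge 1$, with $f^{qn} \to \infty$ on $U$, and that some component of $\C \setminus U$ is unbounded. Then one can choose $p_n \in P(f)$ so that, as $n \to \infty$,
\[
|p_n| \to \infty, \qquad \left|\frac{p_{n+1}}{p_n}\right| \to 1, \qquad \frac{\dist(p_n,U)}{|p_n|} \to 0.
\]
\end{ThmA}

Here $\dist$ is the Euclidean distance. Rempe \cite{Rem22} has since shown that the hypothesis on $\C \setminus U$ cannot be dropped.

The other two general results of \cite{BFJK20} apply in particular to wandering domains. For a Fatou component $U$, write $U_n$ for the Fatou component containing $f^n(U)$.

\begin{ThmB}[\cite{BFJK20}]
For each point $z$ of a Fatou component $U$ of $f$, one can choose $p_n \in P(f)$ so that
\[
\frac{\dist(p_n,U_n)}{\dist(f^n(z),\bd U_n)} \to 0 \qquad \text{as } n \to \infty.
\]
Thus $\dist(p_n,U_n) \to 0$ whenever the denominators are bounded.
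\end{ThmB}

\begin{CorC}[\cite{BFJK20}]
Suppose that $f$ is topologically hyperbolic, meaning that $\dist(P(f), J(f) \cap \C) > 0$, and that $U$ is a Fatou component with $U_n \cap P(f) = \emptyset$ for all $n > 0$. Then $\dist(f^n(z),\bd U_n) \to \infty$ uniformly on compact subsets of $U$, and so $\diam U_n \to \infty$.
\end{CorC}

Corollary~C is used in \cite[Section~4]{BFJK20} to rule out wandering domains for several Newton maps. We do not revisit these applications.

The aim of this paper is to give simpler proofs of the three statements. In \cite{BFJK20} they come from a lemma \cite[Lemma~2.1]{BFJK20} which finds a postsingular point near a curve joining $f^n(z)$ to $\bd U_n$. Its proof controls inverse branches along a chain of disks by Koebe's distortion and one-quarter theorems, and concludes by the density of repelling periodic points. It requires the length of the curve to be at most a fixed multiple of $\dist(f^n(z),\bd U_n)$. Because of this restriction, the proof of Theorem~A has to choose between two kinds of curves at each scale, after which the points $p_n$ are assembled from a doubly indexed array.

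We lift holomorphic maps defined on one fixed domain instead. The lifts omit $P(f)$, so Montel's theorem provides a limit without any estimate. By Hurwitz's theorem the iterates of $f$ omit $P(f)$ on the image of this limit, and a second use of Montel's theorem completes the argument (Lemma~\ref{lem:main}). The lifted maps need not be injective, and no restriction on length arises. Theorem~A then follows by taking the maps $w \mapsto \zeta e^{i\theta w}$, which produce points with $|p_n| = n + o(n)$. Theorem~B follows by taking affine maps.

Several ingredients come from earlier work. In substance, Lemma~\ref{lem:main} is a metric-free form of the known fact that the hyperbolic distance in $\C \setminus \overline{P(f)}$ from $f^n(z)$ to $\bd U_n$ tends to infinity. This fact is \cite[Proposition~7.4]{MR13}, whose authors trace the argument to \cite[Lemma~3]{Ber95}. For components free of singular values, Ye \cite{Ye26} has recently refined it, as well as Theorem~B, by hyperbolic area methods. The use of normal families of inverse branches to locate postsingular points goes back to Fatou \cite{Fat20}; compare \cite{BHKMT93} for wandering domains. The curve $\Gamma$ and the circular arcs in the proof of Theorem~A are taken from \cite{BFJK20}. Our contribution is the shorter route, which relies on none of these results. In particular, it needs neither the hyperbolic metric nor the separate treatment of the case $U \cap P(f) \neq \emptyset$ found in \cite{MR13}.

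\section{Preliminaries and tools}\label{sec:prelim}

For a point or a set $A \subset \C$ we write $\D(A,r) = \{w \in \C : \dist(w,A) < r\}$, and we put $C_r = \{z : |z| = r\}$. Closures and boundaries are taken in $\C$. From iteration theory we only need that $f(F(f)) \subset F(f)$ and that the boundary of a Fatou component is a non-empty subset of $J(f)$.

Recall two classical theorems (see e.g.~\cite{Sch93}).

\begin{Montel}
If a sequence of holomorphic functions on a domain omits two fixed values in $\C$, then a subsequence converges locally uniformly to a holomorphic function or to $\infty$.
\end{Montel}

\begin{Hurwitz}
If holomorphic functions $g_j$ on a domain $\Omega$ converge locally uniformly to a non-constant function $g$, then each point of $g(\Omega)$ lies in $g_j(\Omega)$ for all large $j$.
\end{Hurwitz}

We also use the basic property of singular values: $f$ is a covering map from $f^{-1}(\C \setminus \overline{S(f)})$ to $\C \setminus \overline{S(f)}$. Set
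\[
X = \C \setminus P(f).
\]
By the definition of $P(f)$, the set $X$ is disjoint from $\overline{S(f)}$, and
\begin{equation}\label{eq:inv}
f^{-1}(X) \subset X.
\end{equation}
Consequently, if $\Omega \ni 0$ is a simply connected domain, $\varphi : \Omega \to X$ is holomorphic and $f(z) = \varphi(0)$, then $\varphi$ has a holomorphic \emph{lift} $\psi : \Omega \to X$, with $f \circ \psi = \varphi$ and $\psi(0) = z$. As $\psi$ takes values in $X$, it can be lifted again.

The next fact is well known. It allows us to apply Montel's theorem to maps into $X$.

\begin{lem}\label{lem:two}
The set $P(f)$ has at least two points.
\end{lem}

\begin{proof}
By Picard's theorem, $f$ takes all but at most two values infinitely often. If $P(f) = \emptyset$, then $f$ is a covering from the connected set $f^{-1}(\C)$ to $\C$, hence injective, which is impossible. If $P(f) = \{s\}$, then $f(s) \in \{s,\infty\}$, so $W = f^{-1}(\C \setminus \{s\})$ is the plane with a non-empty closed discrete set removed. Thus $W$ is connected but not simply connected. The covering $f : W \to \C \setminus \{s\}$ then corresponds to a non-trivial subgroup of $\Z$ and has finite degree, which is again impossible.
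\end{proof}

All the results follow from the next lemma.

\begin{lem}\label{lem:main}
Let $K \subset F(f)$ be compact and let $\Omega \subset \C$ be a simply connected domain containing $0$ and $1$. Then there is $n_0$ such that, for $n \ge n_0$, every holomorphic map $\varphi : \Omega \to \C$ with
\[
\varphi(0) \in f^n(K) \qquad \text{and} \qquad \varphi(1) \in J(f)
\]
takes a value in $P(f)$.
\end{lem}

\begin{proof}
Otherwise there are $n_j \to \infty$ and holomorphic maps $\varphi_j : \Omega \to X$ with $\varphi_j(0) \in f^{n_j}(K)$ and $\varphi_j(1) \in J(f)$. Lifting $n_j$ times, we obtain holomorphic maps $g_j : \Omega \to X$ with
\[
f^{n_j} \circ g_j = \varphi_j, \qquad g_j(0) \in K.
\]
Since $f(F(f)) \subset F(f)$, we have $g_j(1) \in J(f)$. By Montel's theorem and the boundedness of $K$, we may assume that $g_j$ converges locally uniformly to a holomorphic map $g : \Omega \to \C$. Then $g(0) \in K$ and $g(1) \in J(f)$, so $g$ is non-constant and $g(\Omega)$ is a domain.

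Let $v \in g(\Omega)$. By Hurwitz's theorem, for all large $j$ we have $v \in g_j(\Omega)$, so $f^{n_j}(v)$ is defined and lies in $X$. By \eqref{eq:inv}, the whole orbit of $v$ lies in $X$. Thus all iterates of $f$ are holomorphic on $g(\Omega)$ and omit $P(f)$ there. Montel's theorem gives $g(\Omega) \subset F(f)$, contradicting $g(1) \in J(f)$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~{\rm A}]
It suffices to show that
\begin{equation}\label{eq:A}
\dist(P(f), U \cap C_r) = o(r) \qquad \text{as } r \to \infty.
\end{equation}
Indeed, taking $r = n$ we then find $p_n \in P(f)$ with $|p_n| = n + o(n)$ and $\dist(p_n,U) = o(n)$, which gives all three assertions.

Let $K \subset U$ be a curve from a point $z$ to $f^q(z)$. Then $\Gamma = \bigcup_{m \ge 0} f^{qm}(K)$ is an unbounded connected subset of $U$. Fix $\varepsilon > 0$, and let $n_0$ be given by Lemma~\ref{lem:main} for $K$ and the convex domain $\Omega = \D([0,1],\varepsilon)$.

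For all large $r$, the circle $C_r$ meets both $\Gamma$ and an unbounded component of $\C \setminus U$, and misses the compact set $\bigcup_{n < n_0} f^n(K)$. Hence there is a point $\zeta \in U \cap C_r \cap f^n(K)$ with $n \ge n_0$, and there is a least $\theta \in (0,2\pi)$ with $\zeta e^{i\theta} \notin U$. The map
\[
\varphi(w) = \zeta e^{i\theta w}
\]
satisfies $\varphi(0) = \zeta$, $\varphi([0,1)) \subset U \cap C_r$ and $\varphi(1) \in \bd U \subset J(f)$. By Lemma~\ref{lem:main}, $\varphi(w) \in P(f)$ for some $w \in \Omega$. Choosing $t \in [0,1)$ with $|w-t| < \varepsilon$, we get
\[
\dist(P(f), U \cap C_r) \le |\varphi(w) - \varphi(t)| = r\,\big|e^{i\theta(w-t)} - 1\big| \le r\,(e^{2\pi\varepsilon} - 1).
\]
As $\varepsilon$ is arbitrary, this proves \eqref{eq:A}.
\end{proof}

\begin{rem}
The hypothesis on $\C \setminus U$ served only to ensure that $C_r \not\subset U$. For an arbitrary Baker domain, the same proof gives \eqref{eq:A} as $r \to \infty$ through the radii with this property. Accordingly, the counterexample in \cite{Rem22} contains arbitrarily large circles centered at $0$.
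\end{rem}

\begin{proof}[Proof of Theorem~{\rm B}]
Write $d_n(z) = \dist(f^n(z),\bd U_n)$. Fix a compact set $K \subset U$ and $\varepsilon > 0$, and let $n_0$ be given by Lemma~\ref{lem:main} for $K$ and $\Omega = \D(0,1+\varepsilon)$. For $z \in K$ and $n \ge n_0$, let $\varphi$ be the complex affine map sending $0$ to $f^n(z)$ and $1$ to a point of $\bd U_n$ nearest to $f^n(z)$. By the lemma, the disk $\varphi(\Omega) = \D(f^n(z),(1+\varepsilon)d_n(z))$ meets $P(f)$. The concentric disk of radius $d_n(z)$ lies in $U_n$, so
\begin{equation}\label{eq:B}
\dist(P(f),U_n) \le \varepsilon\, d_n(z) \qquad \text{for } z \in K, \ n \ge n_0.
\end{equation}
Thus $\dist(P(f),U_n) = o(d_n(z))$ for each $z \in U$, and it remains to choose $p_n \in P(f)$ with $\dist(p_n,U_n) \le \dist(P(f),U_n) + d_n(z)/n$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm C}]
Let $c = \dist(P(f), J(f) \cap \C) > 0$. For $n > 0$ the set $P(f)$ is disjoint from $U_n$, so $\dist(P(f),U_n) = \dist(P(f),\bd U_n) \ge c$. By \eqref{eq:B}, for every $\varepsilon > 0$ we have $d_n \ge c/\varepsilon$ on $K$ for all large $n$.
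\end{proof}

\begin{rem}
Although it was not needed above, \cite[Lemma~2.1]{BFJK20} also follows from Lemma~\ref{lem:main}, without its restriction on length: \emph{given a compact set $K \subset F(f)$ and $\varepsilon > 0$, for all large $n$, every curve $\gamma \subset \C$ of finite length $\ell$ from $f^n(K)$ to $J(f)$ satisfies $\dist(P(f),\gamma) < \varepsilon\ell$.}

To see this, fix an integer $N > \varepsilon^{-2}$ and put
\[
b_k(w) = \binom{N}{k} w^k (1-w)^{N-k}, \qquad h(t,w) = \sum_{k=0}^N \Big|\frac kN - t\Big|\,|b_k(w)|.
\]
For $t \in [0,1]$, the Cauchy--Schwarz inequality and the formula for the binomial variance give $h(t,t) \le \sqrt{t(1-t)/N} < \varepsilon/2$. By uniform continuity there is $\delta > 0$, independent of $\gamma$, such that $h(t,w) < \varepsilon$ whenever $t \in [0,1]$ and $|w-t| < \delta$. Parametrize $\gamma$ by $[0,1]$ with constant speed, and let $\varphi = \sum_k \gamma(k/N)\, b_k$ be its Bernstein polynomial. Then $\varphi(0) = \gamma(0)$ and $\varphi(1) = \gamma(1)$. Since $\sum_k b_k = 1$, we also have $|\varphi(w) - \gamma(t)| \le \ell\, h(t,w)$. Now apply Lemma~\ref{lem:main} with $\Omega = \D([0,1],\delta)$.
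\end{rem}

\end{document}
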